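# Tree-decorated maps: a short proof by contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredes and Sepúlveda proved that planar maps decorated by a subtree with $m$ edges, and rooted on that tree, are in bijection with pairs consisting of a plane tree with $m$ edges and a planar map with a simple boundary of length $2m$. Their proof cuts the sphere along the tree, glues it back, and checks planarity by conformal mapping. We derive the theorem from one short lemma on cyclic orders, applied twice: contracting the tree and contracting the boundary give the same objects, namely planar maps with $2m$ dangling half-edges at one vertex.

## 1. Introduction

All maps are connected and rooted at an oriented edge. Loops and multiple edges are allowed. The *root face* lies to the left of the root. A map has a *simple boundary* of length $n$ if its root face is bounded by a simple closed curve with $n$ edges. The other faces, and the vertices and edges not on this curve, are *internal*. A *tree-decorated map* is a pair $(M,T)$, where $M$ is a planar map and $T$ is a subtree of $M$, not necessarily spanning.

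**Theorem** (Fredes–Sepúlveda [7, Theorem 1.1]). *Let $m,f\ge 1$. There is an explicit bijection between*

- *tree-decorated maps $(M,T)$ in which $M$ has $f$ faces, and $T$ has $m$ edges and contains the root edge;*
- *pairs $(T,B)$, where $T$ is a rooted plane tree with $m$ edges and $B$ is a planar map with a simple boundary of length $2m$ and $f$ internal faces.*

*The bijection keeps $T$. It matches the faces of $M$ with the internal faces of $B$, and the vertices and edges of $M$ outside $T$ with the internal vertices and edges of $B$. Matched faces, and matched vertices, have equal degrees.*

The preservation properties matter, since both sets are countably infinite. They include the versions for a fixed number of edges and for $q$-angulations [7, Theorem 1.4 and Proposition 3.8], which are the ones used for enumeration.

### Previous work

The case of spanning trees goes back to Mullin [9] and Walsh and Lehman [10]; see also Bernardi [1]. For arbitrary subtrees, the only proof I know is that of [7, Section 3.1]. My numbering and description refer to the arXiv text. That proof has five steps.

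1. Define an ungluing operation that duplicates the edges of the tree.
2. Show that the result has a simple boundary and is planar. Planarity uses the Riemann mapping theorem and prime ends.
3. Define a gluing operation, a quotient by the equivalence relation given by the contour function of the tree.
4. Show that the quotient contains the prescribed tree and is planar, again by conformal mapping.
5. Check that the two operations are mutually inverse.

### What is new

The theorem and the resulting bijection are those of [7]. What is new is the proof. We show that the ways of drawing inside a face of degree $n$ of *any* planar map $H$ are in bijection with a set $\mathcal L_n$ that does not depend on $H$. Taking for $H$ a tree and then a polygon gives the theorem.

The argument uses no conformal map, contour function, quotient or induction. Invertibility holds because both sides are written with the same data. One count gives planarity in both directions. The tree and the polygon are present from the start, so we never have to prove that a cut produces a simple curve or that a gluing produces a tree.

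The ingredients are classical. Contracting trees to vertices is used to count maps with a spanning forest [3, 4]. The cycle (2) below, which serves equally for a tree and a polygon, is a vertex of a partial dual in the sense of Chmutov; see [5, Section 4]. Simple boundaries are studied by means of permutations, for a different purpose, in [2]. No result of these papers is used.

## 2. Notation

A *system* is a finite set of *darts* with a permutation $\sigma$, an involution $\alpha$ and a root dart, taken up to renaming of the darts.

- Its *vertices* are the cycles of $\sigma$.
- Its *edges* are the 2-cycles of $\alpha$, and its *legs* are the fixed points of $\alpha$.
- Its *faces* are the cycles of $\sigma\alpha: d\mapsto\sigma(\alpha(d))$.

The degree of a vertex or face is its length. A system is *connected* if the graph formed by its vertices and edges is connected. We write $V,E,F$ for the numbers of vertices, edges and faces, and put $\chi=V-E+F$.

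We use the standard description of maps by cyclic orders ([6]; see [8, Chapter 1]):

> A planar map with at least one edge is a connected system without legs and with $\chi=2$.

Here the darts are the oriented edges, $\alpha$ reverses a dart, and $\sigma$ turns it clockwise about its origin to the next dart. A cycle of $\sigma\alpha$ lists the darts that have a given face on their left. A submap is obtained by erasing the darts of some edges from the cycles of $\sigma$.

## 3. The contraction lemma

Let $H$ be a planar map with root $h_1$ and root face $(h_1\,h_2\,\dots\,h_n)$, with indices taken modulo $n$. Since $\sigma(\alpha(h_i))=h_{i+1}$, the dart $h_{i+1}$ comes just after $\alpha(h_i)$ around a vertex. Call the gap between them the *$i$-th corner*. These $n$ corners are distinct, although several may lie at the same vertex. At a leaf, $\alpha(h_i)=h_{i+1}$ and the corner is the full turn.

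An *extension* of $H$ is a planar map $M$ that contains $H$ as a marked submap with the same root, such that every new dart at a vertex of $H$ lies in one of these $n$ corners. In other words, $M$ is obtained by drawing inside the root face of $H$. A rooted map has no nontrivial automorphism, so the names of the darts of $H$ inside $M$ are unambiguous.

Let $\mathcal L_n$ be the set of connected systems with $\chi=2$ that have exactly $n$ legs, all at the same vertex, and are rooted at a leg. They can be pictured as planar maps with $n$ dangling half-edges at one vertex.

**Lemma.** *There is a bijection $M\mapsto N$ from the extensions of $H$ onto $\mathcal L_n$ with the following properties.*

- *The faces of $M$ are the faces of $N$ together with the non-root faces of $H$.*
- *The edges of $M$ outside $H$ are the edges of $N$, and the vertices of $M$ outside $H$ are the non-root vertices of $N$.*

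**Proof.** *The correspondence.* Ignore for the moment, on both sides, the conditions "connected" and "$\chi=2$". Consider the following data, up to renaming:

- a finite set $X$ of new darts, paired into edges;
- an arrangement of $X$, using each dart once, into $n$ possibly empty words $W_1,\dots,W_n$ and some cycles, called the new vertices.

From these data we build two systems rooted at $h_1$. Both contain the new edges and the new vertices. To get $M$, add $H$ and insert each $W_i$ in the $i$-th corner, so that the cyclic order there reads

$$\dots\ \alpha(h_i)\ W_i\ h_{i+1}\ \dots \tag{1}$$

To get $N$, add instead $n$ legs $h_1,\dots,h_n$ and the single vertex

$$(h_1\ W_1\ h_2\ W_2\ \dots\ h_n\ W_n). \tag{2}$$

Every $M$ arises from exactly one choice of data: read the words in the corners of $H$. So does every $N$: name the legs in cyclic order from the root, and read the words between them. Thus $M\leftrightarrow N$ is a bijection, and the claim about edges and vertices holds by construction. It remains to compare the faces and to restore the two conditions.

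*Faces.* The permutations $\sigma\alpha$ of $M$ and $N$ agree on $X\cup\{h_1,\dots,h_n\}$, which is the whole dart set of $N$. Indeed, in both systems:

- $h_i$ is sent to the first letter of $W_ih_{i+1}$;
- $x\in X$ is sent to the letter that follows $\alpha(x)$, in the word $W_jh_{j+1}$ or the new vertex that contains $\alpha(x)$.

Any other dart $d$ of $M$ lies on a non-root face of $H$. Nothing was inserted after $\alpha(d)$, so $\sigma\alpha(d)$ is the same in $M$ as in $H$. This proves the claim about faces.

*The two conditions.* The graph of $N$ is the graph of $M$ with the connected subgraph $H$ collapsed to a point. Hence $M$ is connected if and only if $N$ is. Moreover,

$$V(M)=V(N)+V(H)-1,\qquad E(M)=E(N)+E(H),\qquad F(M)=F(N)+F(H)-1.$$

Therefore

$$\chi(M)=\chi(N)+\chi(H)-2=\chi(N). \tag{3}$$

So $M$ is a planar map if and only if $N\in\mathcal L_n$. ∎

## 4. Proof of the theorem

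Fix a rooted plane tree $T$ with $m$ edges. It has a single face, of degree $2m$, so all its corners belong to the root face. The maps decorated by $T$ and rooted at its root are therefore exactly the extensions of $T$.

Let $P$ be the $2m$-gon, rooted so that its inner face is the root face. A map with a simple boundary of length $2m$ is a planar map containing a copy of $P$ whose outer face is still a face. This says precisely that no new dart lies in an outer corner of $P$. After reversing their root edge, these maps are therefore exactly the extensions of $P$.

The root faces of $T$ and $P$ both have degree $2m$, so the lemma gives bijections

$$\{\text{extensions }M\text{ of }T\}\ \longleftrightarrow\ \mathcal L_{2m}\ \longleftrightarrow\ \{\text{extensions }B\text{ of }P\}.$$

Let $M$, $N$ and $B$ correspond to one another. The tree has no non-root face, and the only non-root face of $P$ is the outer one. So the faces of $M$ and the internal faces of $B$ are both the faces of $N$.

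Likewise, the edges and vertices of $M$ outside $T$, and those of $B$ outside $P$, are the edges and non-root vertices of $N$. These are identifications of cycles, so they preserve degrees. Taking the disjoint union over all $T$ proves the theorem. ∎

## 5. An example and remarks

Nothing in this section is needed for the proof.

**Example.** Let $T$ be the path with two edges, rooted at one end. Its face is $(1\,2\,3\,4)$ and its edges are $\{1,4\}$ and $\{2,3\}$. Join its two ends by a new edge $\{a,b\}$. Then $W_2=a$ and $W_4=b$, while $W_1$ and $W_3$ are empty. Name the inner darts of $P$ also $1,2,3,4$, and write $i'$ for the reverse of $i$ in $P$.

| System | Vertices | Faces |
|---|---|---|
| $M$, a triangle | $(4\,2)(3\,a)(1\,b)$ | $(1\,2\,a)(3\,4\,b)$ |
| $N$, a loop with four legs | $(1\,2\,a\,3\,4\,b)$ | $(1\,2\,a)(3\,4\,b)$ |
| $B$, a square with a diagonal | $(1'\,2)(2'\,a\,3)(3'\,4)(4'\,b\,1)$ | $(1\,2\,a)(3\,4\,b)$ and the outer face $(4'\,3'\,2'\,1')$ |

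**Agreement with the original bijection.** The $i$-th boundary vertex of $B$ carries the word $W_i$, that is, the darts that lay in the $i$-th corner of $T$. So $M\mapsto B$ is the ungluing of [7], up to the convention for placing the root on the boundary.

**Higher genus.** Maps on the orientable surface of genus $g$ are the connected systems without legs and with $\chi=2-2g$. Identity (3) uses only $\chi(H)=2$, which holds for trees and polygons. The same proof therefore gives the theorem with $M$ and $B$ both of genus $g$, for every $g$.

**No cutting theorem is hidden in the condition $\chi=2$.** The proof in [7] also specifies maps by their cyclic orders. The only further fact in Section 2 is that $\chi=2$ characterises planarity. One direction is Euler's formula. We recall the usual elementary argument for the other.

Start from a spanning tree, which can be drawn with any prescribed cyclic orders and has $\chi=2$. Insert the remaining edges one at a time. An edge joining corners on the same cycle of $\sigma\alpha$ splits that cycle and leaves $\chi$ unchanged. An edge joining corners on different cycles merges them and lowers $\chi$ by $2$. If the final value is $2$, every edge is of the first kind. It can then be drawn without crossings by following the boundary of the face from one corner to the other.
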